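\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{mathtools}
\mathtoolsset{centercolon}
\usepackage[bookmarks=true,pdftitle={A short proof of Sambale's theorem on redundant Sylow subgroups}]{hyperref}

\newtheorem{Thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Syl}{\operatorname{Syl}}

\title{A short proof of Sambale's theorem\\ on redundant Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
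Sambale proved that every non-cyclic $p$-group is a Sylow subgroup of a solvable group whose $p$-elements can be covered by a small fraction of the Sylow $p$-subgroups. We derive all three parts of his theorem from one observation: the hyperplane $t_1+\ldots+t_k=1$ misses the origin, but meets every line parallel to a coordinate axis. The same argument yields groups in which the size of a smallest cover is known exactly.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. We write $G_p$ for the set of $p$-elements of $G$ and $\nu_p(G)$ for the number of Sylow $p$-subgroups. Following Maróti--Martínez--Moretó~\cite{MMM}, we say that $P\in\Syl_p(G)$ is \emph{redundant} if the union of the other Sylow $p$-subgroups is still $G_p$. The first examples, with $P$ elementary abelian, were found by Schmidt in response to a question of Korhonen (see \cite[Introduction]{Sambale}). By \cite[Theorem~A]{MMM}, all non-cyclic groups of exponent $p$ occur as redundant Sylow subgroups of solvable groups. Sambale~\cite[Theorem~1]{Sambale} removed the hypothesis on the exponent and added two quantitative statements. His result is \autoref{main} below.

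The original proof works in a quotient of the regular $\FF_qP$-module and gives a separate argument for each of the three parts. It exhibits fixed vectors for \eqref{a}, computes centralizers and sums over conjugacy classes for \eqref{b}, and uses the Fitting decomposition to build a suitable basis for \eqref{c}. In this note we write down one cover of $G_p$ and read off all three parts from it. No centralizer orders, class counting or module decompositions are needed.

Two ingredients are taken from Sambale's paper. A direct sum of $1$-dimensional modules whose kernels cover $P$ appears in the proof of \cite[Theorem~2]{Sambale}, where it serves to establish redundancy only. The idea of selecting Sylow subgroups by sums of coordinates comes from the proof of \cite[Theorem~1(iii)]{Sambale}. Our contribution is to combine the two over the field with $q^{p-1}$ elements. Then the required coordinates are present from the start, a single equation defines the cover, and the separate proofs of \eqref{a} and \eqref{b} can be dropped. As a by-product, we obtain a sharper form of \cite[Theorem~2]{Sambale} in \autoref{exact}.

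\section{Results}

\begin{Thm}[Sambale]\label{main}
Let $P$ be a non-cyclic finite $p$-group and let $q\ne p$ be a prime. Then there is an action of $P$ on an elementary abelian $q$-group $N$ such that the following hold for $G:=N\rtimes P$:
\begin{enumerate}[(i)]
\item\label{a} The Sylow subgroup $P$ of $G$ is redundant.
\item\label{b} $|G_p|\le|G|/q^{p-1}$.
\item\label{c} $G_p$ is a union of $\nu_p(G)/q^{p-1}$ Sylow $p$-subgroups.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $F$ be the field with $q^{p-1}$ elements. By Fermat's little theorem, $F^\times$ has a subgroup of order $p$. The maximal subgroups $P_1,\ldots,P_k$ of $P$ are normal of index $p$, so each $P_i$ is the kernel of a homomorphism $\lambda_i\colon P\to F^\times$. Let $x\in P$ act on $N:=F^k$ as $\diag(\lambda_1(x),\ldots,\lambda_k(x))$. Since no $\lambda_i$ is trivial, $\N_N(P)=\C_N(P)=0$. Hence, $n\mapsto P^n$ is a bijection $N\to\Syl_p(G)$. Put
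\[T:=\{t\in N:t_1+\ldots+t_k=1\}.\]

Every $p$-element of $G$ has the form $x^n$ with $x\in P$ and $n\in N$. As $\langle x\rangle\ne P$, we have $x\in P_i$ for some $i$. Then $x$ centralizes the $i$-th coordinate axis of $N$, so $x^n$ does not depend on the coordinate $n_i$. By changing $n_i$, we can arrange that $n\in T$. Therefore,
\[G_p=\bigcup_{t\in T}P^t.\]
Now $0\notin T$ gives \eqref{a}, $|T|=|N|/q^{p-1}$ gives \eqref{c}, and $|G_p|\le|T||P|=|G|/q^{p-1}$ gives \eqref{b}.
\end{proof}

The theorem does not ask for a faithful action, but the action constructed in \cite{Sambale} is faithful, and this is easy to achieve here too. Since $q\nmid|P|$, the regular $\FF_qP$-module is the direct sum of its fixed line and the submodule $M$ of vectors with coefficient sum $0$. Thus, $M$ is faithful and $\C_M(P)=0$. The proof above applies unchanged to $N\times M$ and $T\times M$ in place of $N$ and $T$.

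With fewer maximal subgroups and an arbitrary field containing a primitive $p$-th root of unity, the same construction gives an optimal cover.

\begin{Thm}\label{exact}
Let $P$ be a non-cyclic finite $p$-group and let $r>1$ be a prime power with $r\equiv 1\pmod{p}$. Then $P$ acts on $N:=\FF_r^{p+1}$ such that the following hold for $G:=N\rtimes P$:
\begin{enumerate}[(i)]
\item\label{d} $\nu_p(G)=r^{p+1}$, and $\Syl_p(G)$ can be partitioned into $r$ covers of $G_p$, each of size $r^p$.
\item\label{e} Every cover of $G_p$ by Sylow $p$-subgroups has at least $r^p$ members.
\end{enumerate}
\end{Thm}
\begin{proof}\hfill
\begin{enumerate}[(i)]
\item By Burnside's basis theorem, $P$ has a quotient $C_p\times C_p$. Let $P_1,\ldots,P_{p+1}$ be the preimages of its subgroups of order $p$. These maximal subgroups cover $P$, which is all that was required of $P_1,\ldots,P_k$ in the proof of \autoref{main}. We run that proof with $F=\FF_r$ and $k=p+1$. It shows that $\nu_p(G)=|N|$, and that each of the $r$ parallel hyperplanes $t_1+\ldots+t_{p+1}=c$ with $c\in F$ yields a cover of $G_p$.

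\item Choose $x\in P_1\setminus P_2$. Then $x$ lies in no $P_i$ with $i>1$, so $\C_N(x)$ is the first coordinate axis. Hence, $x$ has $r^p$ conjugates under $N$, all of which belong to the coset $xN$. A Sylow $p$-subgroup is a complement to $N$ and therefore contains only one element of $xN$. \qedhere
\end{enumerate}
\end{proof}

Taking $r$ as small as possible, we recover \cite[Theorem~2]{Sambale}. Taking $r$ to be a large power of $q^{p-1}$, we see that the fraction $1/q^{p-1}$ in \autoref{main} can be replaced by arbitrarily small ones, even when $P$ and $q$ are fixed.

\end{document}
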